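# A sharp, size-independent bound on field-assisted escape from the valleys of a spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin glass that is driven away from its starting configuration by a repulsive field $\varepsilon$. Simulations of an $8^3$ lattice have shown that this field shortens the relaxation time $\tau$ and makes different samples more alike. We prove that the field imposes a ceiling on $\tau$ that holds for every size, sample and starting configuration, at every temperature $T$. In three dimensions, the time-averaged overlap falls below $a$ within a time obeying $T\ln\tau\le 64u^2/(a\varepsilon)^2+O(1/\varepsilon)$, where $-u$ is the sample's ground-state energy per bond. In every dimension $d\ge2$, the exponent and the constant are optimal for the slowest sample and starting configuration as $T\to0$. For weak fields, we find the exact slope of the linear regime for the residence time in a valley, and we bound the corrections.

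## 1. Introduction

Modern algorithms can equilibrate glassy systems at temperatures where the natural dynamics is far too slow to follow. One way to learn about the barriers around such an equilibrium configuration is to push the system out of its valley.

González-Adalid Pemartín, Martin-Mayor, Parisi and Ruiz-Lorenzo [1] tested this idea on the three-dimensional Edwards-Anderson model. They coupled a repulsive field $\varepsilon$ to the overlap $q$ with the starting configuration, and compared the relaxation times with the linear law

$$\ln\big[\tau^{(0)}/\tau^{(\varepsilon)}\big]\approx N\Delta q\,\varepsilon/T . \tag{1}$$

Here $N=L^d$ is the number of spins and $\Delta q$ is the width of the barrier. For $L=8$ and $T=0.698$, the field gained up to three orders of magnitude and narrowed the spread among samples. The linear law held only for very weak fields. About 35% of the samples were too slow at $\varepsilon=0$ to enter the analysis. Berthier and Ediger [2] later examined the same kind of field for hard spheres.

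These studies leave open whether the method works for large systems and for the slowest samples. Equation (1) cannot decide this. Its right-hand side grows as $L^d$, while barriers grow at most as $L^{d-1}$ [3].

Much more is known for ferromagnets in a weak uniform field $h$. Their low-temperature nucleation barrier is known [4], and the logarithm of the metastable lifetime grows as $h^{-(d-1)}$ [5]. Sharp constants were obtained in [6, 7], and upper bounds for diluted ferromagnets in [8]. The large-volume proofs rely on monotone dynamics and on a good description of the competing phases. A spin glass offers neither. The standard bound for couplings of both signs, $T\ln\tau=O(L^{d-1})$ [3], diverges with the size.

Our main result is that, for all couplings with $|J_{ij}|\le1$,

$$T\ln\tau^{(\varepsilon)}\le 4\left[\frac{2(d-1)\,u}{a\,\varepsilon}\right]^{d-1}+O\!\left(\varepsilon^{2-d}+\ln\frac1\varepsilon\right)\qquad(\varepsilon\to0). \tag{2}$$

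Here $a$ is the threshold that defines $\tau$, and $-u\ge-1$ is the ground-state energy per bond. The error term depends only on $d$, $a$ and $T$. The bound concerns the Metropolis rule and the observable used in [1], and it assumes nothing about the spin-glass phase. We also prove that it is attained in the worst case. To our knowledge, no such result has been published for frustrated systems.

Three ingredients of the proof are borrowed. Controlling the dynamics through its free-energy dissipation goes back to Holley [9], and Liu et al. [10] developed this into a method for slowly mixing chains. Flipping spins in lexicographic order is the usual canonical-path argument [3, 5]. Lemma 2 is a finite form of the maximal ergodic inequality, related to the cycle lemma [11]. The new step is to flip a *tube* that winds around the lattice, starting from a well-chosen slice. This reproduces the classical nucleation barrier without any information about the state being destabilized.

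Section 2 defines the model and Section 3 develops the method. In Section 4 we prove the ceiling (4.1), show that it is optimal (4.2) and treat the linear regime (4.3). Section 5 gives our conclusions. Appendix A handles the sequential Metropolis sweeps.

## 2. Model and observables

We place $N=L^d$ spins $\sigma_i=\pm1$ on a periodic cubic lattice, with $d\ge2$ and $L\ge3$. Given a starting configuration $\sigma^0$, we set

$$H(\sigma)=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j,\qquad q(\sigma)=\frac1N\sum_i\sigma_i^0\sigma_i,\qquad H_\varepsilon=H+\varepsilon Nq .$$

The couplings are arbitrary numbers in $[-1,1]$. The configuration $\sigma^0$ is also arbitrary, so equilibrium starting points are included. We write $\beta=1/T$, let $\mu\propto e^{-\beta H_\varepsilon}$ be the Boltzmann distribution, and define

$$u=-\frac1{dN}\min_\sigma H(\sigma)\in[0,1].$$

Let $\sigma^i$ be $\sigma$ with spin $i$ flipped. The flip changes the two terms of $H_\varepsilon$ by $\Delta E_J$ and $\Delta E_\varepsilon=-2\varepsilon\sigma^0_i\sigma_i$. As in [1], it is accepted with probability

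$$c_i(\sigma)=\min\{1,e^{-\beta\Delta E_J}\}\,\min\{1,e^{-\beta\Delta E_\varepsilon}\}.$$

This rule satisfies detailed balance. Since $x_++y_+\le(x+y)_++|y|$, it also satisfies

$$\mu(\sigma)c_i(\sigma)\ge e^{-2\beta\varepsilon}\min\{\mu(\sigma),\mu(\sigma^i)\}. \tag{3}$$

A sweep updates every site once, in any fixed order. Let $\nu_s$ be the distribution after $s$ sweeps, starting from $\sigma^0$. The time-averaged overlap and the relaxation time are

$$I(t)=\frac1t\sum_{s=1}^t\langle q\rangle_{\nu_s},\qquad \tau^{(\varepsilon)}=\min\{t\ge1: I(t)\le a\},\qquad 0<a<1 .$$

Reference [1] takes $a=0.437$ and estimates $\langle q\rangle_{\nu_s}$ from 49 trajectories.

We occasionally use the *continuous-time dynamics*, in which spin $i$ flips at rate $c_i$. Sums over $s$ then become integrals.

## 3. Methods

There are two steps. First we show that the dynamics has only a bounded amount of free energy per spin to dissipate. Then we show that any distribution with a sizeable positive overlap dissipates at a rate that is bounded below uniformly in $L$. Throughout this section $\varepsilon>0$.

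### 3.1. The dissipation budget

For a distribution $\nu$, put $g=\sqrt{\nu/\mu}$ and

$$D_i(\nu)=\sum_\sigma\mu(\sigma)c_i(\sigma)\,[g(\sigma)-g(\sigma^i)]^2,\qquad D(\nu)=\frac1N\sum_iD_i(\nu).$$

The quantity $D_i$ measures how far $\nu$ is from detailed balance at site $i$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, so that $\|g\|=1$.

**Lemma 1.** *For any initial distribution, and for either dynamics,*

$$\sum_{s\ge1}D(\nu_s)\le K:=\frac{2(4d+3)^2\,[\ln2+2\beta(d+\varepsilon)]}{1-e^{-2\beta\varepsilon}} .$$

The proof is in Appendix A.

### 3.2. Flipping a tube

Fix an integer $\rho$ with $1\le\rho\le L$. A *tube* $\mathcal T$ is a translate of $\{1,\dots,\rho\}^{d-1}\times\mathbb Z_L$, with its long axis along any of the $d$ directions. It consists of $L$ slices $S_z$, $z\in\mathbb Z_L$, each with $\rho^{d-1}$ sites.

Let $\hat\sigma$ be $\sigma$ with the whole tube flipped. The energy gained is a sum over slices:

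$$W(\sigma):=H_\varepsilon(\sigma)-H_\varepsilon(\hat\sigma)=\sum_zw_z(\sigma),$$

$$w_z=2\varepsilon\sum_{i\in S_z}\sigma_i^0\sigma_i-2\sum_{\langle i,j\rangle:\ i\in S_z,\ j\notin\mathcal T}J_{ij}\sigma_i\sigma_j .$$

Each term satisfies

$$|w_z|\le M:=2\varepsilon\rho^{d-1}+4(d-1)\rho^{d-2}. \tag{4}$$

**Where to start.** Fix $\eta>0$. We call $z$ a *launch slice* for $\sigma$ if

$$w_z+w_{z+1}+\dots+w_{z+k-1}\ge\eta k\qquad\text{for all }1\le k\le L .$$

Let $G_z$ be the set of configurations for which $z$ is a launch slice.

**Lemma 2.** *For every $\sigma$, $\;(W(\sigma)-\eta L)_+\le M\sum_z\mathbf 1_{G_z}(\sigma)$.*

*Proof.* Extend $y_z=w_z-\eta\le M$ periodically. Cut the sequence $z=0,1,2,\dots$ into consecutive blocks as follows. A block that begins at a launch slice consists of that slice alone. A block that begins elsewhere is chosen with length at most $L$ and with $\sum y_z<0$, which is possible by definition.

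Let $k$ be the number of launch slices in a period. Summing over $n$ periods, and allowing for one incomplete block, gives $n(W-\eta L)\le nkM+LM$. Divide by $n$ and let $n\to\infty$. ∎

**The barrier along the way.** Starting from slice $z$, flip $S_z,S_{z+1},\dots,S_{z+L-1}$ in turn. Within each slice, flip one spin at a time in lexicographic order.

**Lemma 3.** *Let $\sigma\in G_z$. Every configuration $\sigma'$ met while flipping $S_{z+k}$, including the first and the last, satisfies*

$$H_\varepsilon(\sigma')-H_\varepsilon(\sigma)\le 4\rho^{d-1}+M-\eta k .$$

*Proof.* The flipped set consists of $k$ complete slices and an initial segment $Q$ of the next slice. A bond with exactly one flipped end costs at most 2. There are three contributions.

- The field terms and the transverse bonds of the complete slices give $-(w_z+\dots+w_{z+k-1})\le-\eta k$.
- Each of the $\rho^{d-1}$ axial lines of the tube meets the flipped set in an interval, so it contains at most two cut bonds. These cost at most $4\rho^{d-1}$ in total.
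- Each of the $(d-1)\rho^{d-2}$ transverse lines through $S_{z+k}$ meets $Q$ in an interval. Their cut bonds, together with the field on $Q$, cost at most $M$. ∎

**Overlap forces dissipation.** We now combine the two lemmas. Set

$$B=4\rho^{d-1}+M+2\varepsilon. \tag{5}$$

**Proposition 4.** *For every distribution $\nu$ and every $\delta>0$,*

$$\langle q\rangle_\nu\le\frac{2(d-1)u}{\varepsilon\rho}\,\mathbf 1_{\{\rho<L\}}+\delta+\frac M\varepsilon\Big(1+\frac T{\varepsilon\delta}\Big)e^{\beta B/2}\sqrt{D(\nu)} . \tag{6}$$

*Proof.* Fix a tube, take $\eta=2\varepsilon\rho^{d-1}\delta$, and let $\phi=(W-\eta L)_+$. Since $W(\hat\sigma)=-W(\sigma)$, we have $W(\sigma)\le\eta L+\phi(\sigma)-\phi(\hat\sigma)$. Hence

$$\langle W\rangle_\nu\le\eta L+\sum_\sigma\phi(\sigma)\,[\nu(\sigma)-\nu(\hat\sigma)] .$$

Write $\hat g(\sigma)=g(\hat\sigma)$. Wherever $\phi>0$ we have $\mu(\hat\sigma)\ge\mu(\sigma)$, and therefore

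$$\nu(\sigma)-\nu(\hat\sigma)\le\mu(\sigma)\,[g(\sigma)^2-\hat g(\sigma)^2]\le2\mu(\sigma)g(\sigma)\,|g(\sigma)-\hat g(\sigma)| .$$

Lemma 2 and the Cauchy-Schwarz inequality now give

$$\langle W\rangle_\nu\le\eta L+2M\sum_z\big\|\mathbf 1_{G_z}(g-\hat g)\big\| . \tag{7}$$

Next, expand $g-\hat g$ as a telescoping sum along the path that starts at slice $z$. For a site $i\in S_{z+k}$, let $\xi$ be the configuration on this path just before $i$ is flipped. For $\sigma\in G_z$, Lemma 3 and (3) imply

$$\mu(\sigma)\le e^{\beta(B-\eta k)}\mu(\xi)c_i(\xi).$$

For fixed $z$ and $i$, the map $\sigma\mapsto\xi$ flips a fixed set of spins, so it is injective. The term for site $i$ thus has squared norm at most $e^{\beta(B-\eta k)}D_i$. By the triangle inequality,

$$\big\|\mathbf 1_{G_z}(g-\hat g)\big\|\le e^{\beta B/2}\sum_{k=0}^{L-1}e^{-\beta\eta k/2}\sum_{i\in S_{z+k}}\sqrt{D_i} .$$

When we sum over $z$, each site occurs once with each value of $k$. The geometric series is at most $1+2T/\eta\le1+T/(\varepsilon\delta)$, whatever the value of $L$. So (7) becomes

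$$\langle W\rangle_\nu\le\eta L+2M\Big(1+\frac T{\varepsilon\delta}\Big)e^{\beta B/2}\sum_{i\in\mathcal T}\sqrt{D_i} . \tag{8}$$

Finally, average over all translations and all $d$ orientations of the tube. This treats all sites alike and all bonds alike. The tube has $\rho^{d-1}L$ sites. It has $2(d-1)\rho^{d-2}L$ boundary bonds if $\rho<L$, and none if $\rho=L$. The mean of $J_{ij}\sigma_i\sigma_j$ over all bonds is at most $u$. Hence, for every $\sigma$, the average of $W(\sigma)$ is at least

$$2\varepsilon\rho^{d-1}L\,q(\sigma)-4(d-1)\rho^{d-2}L\,u\,\mathbf 1_{\{\rho<L\}} .$$

The average of $\sum_{i\in\mathcal T}\sqrt{D_i}$ is at most $\rho^{d-1}L\sqrt{D}$. Dividing the averaged form of (8) by $2\varepsilon\rho^{d-1}L$ gives (6). ∎

## 4. Results and discussion

### 4.1. On the ceiling for the relaxation time

**Theorem 1.** *Let $T>0$, $\varepsilon>0$ and $0<a<1$. Put*

$$r=\Big\lfloor\frac{2(d-1)u}{a\varepsilon}\Big\rfloor+2,\qquad\rho=\min\{r,L\},$$

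*and define $M$ and $B$ by (4) and (5). For every $L$, every sample and every starting configuration, and for either dynamics, $I(t)\le a$ whenever*

$$t\ge t_*:=K\left[\frac{2rM}{a\varepsilon}\Big(1+\frac{2rT}{a\varepsilon}\Big)\right]^2e^{B/T}. \tag{9}$$

*In particular, (2) holds uniformly in $L$, $J$ and $\sigma^0$.*

*Proof.* Apply (6) to $\nu_s$ with $\delta=a/(2r)$. The first term vanishes if $\rho=L$. Otherwise $\rho=r$, and the term is at most $a(r-1)/r$. Averaging over $s\le t$, with the Cauchy-Schwarz inequality and Lemma 1, gives

$$I(t)\le a-\frac a{2r}+\frac M\varepsilon\Big(1+\frac{2rT}{a\varepsilon}\Big)e^{\beta B/2}\sqrt{K/t} .$$

The right-hand side is at most $a$ when $t\ge t_*$.

As $\varepsilon\to0$, we have $r=O(1/\varepsilon)$ and $M=O(\varepsilon^{2-d})$. The prefactor in (9) is bounded by a power of $1/\varepsilon$. This yields (2). ∎

The constant has a simple meaning. At width $r$, the field pays for the side walls of the tube, so the flipped region lengthens at no net cost. Only its two end caps remain, and each costs at most $2r^{d-1}$.

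We note three consequences.

**Frustration lowers the ceiling.** Take independent couplings $J_{ij}=\pm1$ with equal probabilities, as in [1]. For fixed $\sigma$, the products $J_{ij}\sigma_i\sigma_j$ are independent random signs. The Chernoff bound and a union bound over $\sigma$ give

$$\mathrm{Prob}[u\ge v]\le2^Ne^{-dN\psi(v)},\qquad\psi(v)=\tfrac{1+v}2\ln(1+v)+\tfrac{1-v}2\ln(1-v).$$

Now $3\psi(2/3)-\ln2>0.034$. Thus in three dimensions, outside a fraction $e^{-0.034N}$ of the samples, every starting configuration obeys

$$T\ln\tau^{(\varepsilon)}\le\frac49\cdot\frac{64}{(a\varepsilon)^2}+O(1/\varepsilon).$$

**Single trajectories obey the ceiling.** Let $a<a'<1$, and let $\Theta$ be the first time at which $q\le a'$. A trajectory with $\Theta>\lceil t_*\rceil$ has time-averaged overlap above $a'$, and every trajectory has time-averaged overlap at least $-1$. Theorem 1 therefore gives $\mathrm{Prob}[\Theta>\lceil t_*\rceil]\le(1+a)/(1+a')$.

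Lemma 1 and Proposition 4 allow any initial state, with the field still defined by $\sigma^0$. By the Markov property,

$$\mathrm{Prob}\big[\Theta>n\lceil t_*\rceil\big]\le\Big(\frac{1+a}{1+a'}\Big)^n .$$

**In an ordered phase the gain is unbounded.** Consider the continuous-time dynamics at $\varepsilon=0$, and average $I(t)$ over an equilibrium $\sigma^0$. The matrix $C_{ij}(t)=\langle\sigma_i(0)\sigma_j(t)\rangle$ is positive semidefinite. So, for any configuration $\xi$, the function $q_\xi=N^{-1}\sum_i\xi_i\sigma_i$ satisfies

$$\langle q(t)\rangle=\frac{\mathrm{tr}\,C(t)}N\ge\langle q_\xi(0)q_\xi(t)\rangle\ge\langle q_\xi^2\rangle-\frac{2t}N .$$

The last step is the standard variational bound, because the Dirichlet form of $q_\xi$ is at most $2/N$. Averaging over an equilibrium $\xi$ gives $I(t)\ge\langle q^2\rangle_{\rm eq}-t/N$, and hence

$$\tau^{(0)}\ge N\,(\langle q^2\rangle_{\rm eq}-a).$$

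If $\liminf_{L\to\infty}\langle q^2\rangle_{\rm eq}>a$, any fixed field therefore accelerates the relaxation by a factor at least proportional to $N$.

### 4.2. On the optimality of the ceiling

Define the worst-case barrier

$$B^*(\varepsilon)=\sup_L\ \limsup_{T\to0}\ \max_{J,\sigma^0}\ T\ln\tau^{(\varepsilon)},$$

where the maximum runs over all couplings $J_{ij}=\pm1$ and all starting configurations.

**Theorem 2.** *For every $d\ge2$ and $0<a<1$,*

$$\lim_{\varepsilon\to0}\varepsilon^{d-1}B^*(\varepsilon)=4\Big[\frac{2(d-1)}a\Big]^{d-1}.$$

*Proof.* The upper bound follows from (9), because $u\le1$ and the prefactor grows only polynomially in $\beta$.

For the lower bound, take $J_{ij}=1$ on every bond. Choose integers $0\le b\le p-2$ such that $m=1-2(b/p)^d>a$. Let $\sigma^0$ have period $p$ in every direction, with value $-1$ on one cube of side $b$ per cell and $+1$ elsewhere. Its magnetization is $m$.

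For $\varepsilon<1/(dp)$, put

$$\ell=\Big\lfloor\frac{2(d-1)}{m\varepsilon}\Big\rfloor,\qquad V=\ell^d,\qquad\Gamma=4(1-dp\varepsilon)\,\ell^{d-1}.$$

Let $L>V$ be any multiple of $p$ with $m-2V/N>a$.

*The system first falls into the all-plus state.* Consider a fixed number of sweeps. With probability tending to one as $T\to0$, a flip is accepted exactly when $\Delta E_J\le0$ and $\Delta E_\varepsilon<0$. Under this rule:

- A spin outside the cubes has at most one negative neighbour, so it never flips.
- A spin inside a cube cannot flip back once it is positive, since that move has $\Delta E_\varepsilon>0$.
- The lexicographically first negative spin in each cube has at least $d$ positive neighbours, so it flips during the next sweep.

After $b^d$ sweeps all spins are positive. Throughout this stage $q\ge m$.

*The all-plus state is surrounded by a barrier of height $\Gamma$.* Flip a set $X$ of $V$ spins, and let $\partial X$ be the set of cut bonds. The energy change is

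$$\Delta H_\varepsilon=2|\partial X|-2\varepsilon\sum_{i\in X}\sigma^0_i .$$

For $y\in\{0,\dots,p-1\}^d$, the symmetric difference of $X$ and $X+y$ has at most $p|\partial X|$ sites. The average of $\sum_{i\in X+y}\sigma^0_i$ over these $y$ is $mV$. Hence

$$\sum_{i\in X}\sigma_i^0\le mV+p|\partial X| .$$

Since $V<L$, every lattice line that meets $X$ contains at least two cut bonds. The Loomis-Whitney inequality [12] says that the product of the sizes of the $d$ coordinate projections of $X$ is at least $V^{d-1}$. With the arithmetic-geometric mean inequality, this gives $|\partial X|\ge2d\ell^{d-1}$. Therefore

$$\Delta H_\varepsilon\ge4d(1-p\varepsilon)\ell^{d-1}-2\varepsilon m\ell^d\ge\Gamma .$$

*The barrier is not crossed early.* Every single-site update preserves $\mu$. Starting from the all-plus state, the distribution is thus bounded by $\mu(\cdot)/\mu(+)$ after any number of updates. The probability of ever having exactly $V$ negative spins during $t$ sweeps is then at most $Nt\,2^Ne^{-\beta\Gamma}$.

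For $t=e^{\beta\Gamma'}$ with $0<\Gamma'<\Gamma$, this probability vanishes as $T\to0$. The number of negative spins changes by at most one per update, so it stays below $V$ with probability tending to one. On that event $q\ge m-2V/N>a$ at all times up to $t$. Hence $\tau^{(\varepsilon)}>t$ for small $T$.

We conclude that $B^*(\varepsilon)\ge\Gamma$, and so

$$\liminf_{\varepsilon\to0}\varepsilon^{d-1}B^*(\varepsilon)\ge4\,[2(d-1)/m]^{d-1}.$$

The integers $b$ and $p$ can be chosen with $m$ arbitrarily close to $a$. ∎

The limit in Theorem 2 is the classical barrier for a cubic droplet in a ferromagnet with uniform field $a\varepsilon$ [4]. To leading order, then, no pattern of frustration resists the repulsion better than the ferromagnet does.

The extremal starting points above are not equilibrium configurations. The choice $b=0$ starts from a ground state. It attains the same exponent, with a constant smaller by the factor $a^{d-1}$.

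### 4.3. On the linear regime

We now turn to weak fields, where the natural variable is $x=N\varepsilon/T$. We use the continuous-time dynamics and a residence time, for which an exact statement is possible.

Let the valley $A$ be any nonempty set of configurations that is disjoint from its mirror image $-A$. Give each move $e=\{\sigma,\sigma^i\}$ the conductance $\gamma_\varepsilon(e)=\exp[-\beta H_\varepsilon(\sigma)]\,c_i(\sigma)$. The Dirichlet and Thomson principles [13] express the capacity in two ways:

$$\mathrm{Cap}_\varepsilon=\min_h\sum_e\gamma_\varepsilon(e)(\nabla_eh)^2,\qquad\frac1{\mathrm{Cap}_\varepsilon}=\min_F\sum_e\frac{F(e)^2}{\gamma_\varepsilon(e)} .$$

Here $h=1$ on $A$ and $h=0$ on $-A$, and $F$ runs over unit flows from $A$ to $-A$. The quantity

$$\theta^{(\varepsilon)}=\frac1{\mathrm{Cap}_\varepsilon}\sum_{\sigma\in A}e^{-\beta H_\varepsilon(\sigma)}$$

is the mean time spent in $A$ before reaching $-A$, when the start is drawn from the last-exit biased distribution on $A$ [13].

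Let $h_0$ be the minimizer at $\varepsilon=0$. The probability distribution $\pi(e)=\gamma_0(e)(\nabla_eh_0)^2/\mathrm{Cap}_0$ locates the zero-field bottlenecks. Let $q_e$ be the mean overlap of the two ends of $e$, and let $\langle\cdot\rangle_A$ be the zero-field Boltzmann average over $A$.

**Theorem 3.** *For every sample, every $\sigma^0$ and every $\varepsilon\ge0$,*

$$\ln\frac{\theta^{(0)}}{\theta^{(\varepsilon)}}=-\ln\langle e^{-xq}\rangle_A-\frac xN+R,\qquad|R|\le\ln\sum_e\pi(e)\cosh(xq_e). \tag{10}$$

*Consequently,*

$$\Big|\ln\frac{\theta^{(0)}}{\theta^{(\varepsilon)}}-x\Big(\langle q\rangle_A-\frac1N\Big)\Big|\le x^2 . \tag{11}$$

*Proof.* The product form of $c_i$ gives $\gamma_\varepsilon(e)=\gamma_0(e)\exp(-xq_e-x/N)$. The identity in (10) holds with $R=\ln(\mathrm{Cap}_\varepsilon/\mathrm{Cap}_0)+x/N$.

Insert $h_0$ into the Dirichlet principle, and the unit flow with $|F|=\gamma_0|\nabla h_0|/\mathrm{Cap}_0$ into the Thomson principle. This gives

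$$-\ln\sum_e\pi(e)\exp(xq_e)\le R\le\ln\sum_e\pi(e)\exp(-xq_e) .$$

Spin-flip symmetry implies $h_0(-\sigma)=1-h_0(\sigma)$. So $q_e$ is symmetrically distributed under $\pi$, and both sums equal $\sum_e\pi(e)\cosh(xq_e)$. This proves (10).

For (11), use $\ln\cosh x\le x^2/2$ and Hoeffding's lemma, which gives $0\le\ln\langle e^{-x(q-\langle q\rangle_A)}\rangle_A\le x^2/2$. ∎

Three comments connect this with the simulations.

- For the valley of $\sigma^0$, the average $\langle q\rangle_A$ plays the role of the Edwards-Anderson parameter. Equation (11) thus justifies the choice $\Delta q=q_{\rm EA}$ in [1], without assuming a saddle point at $q=0$. Mirror bottlenecks cancel at first order, wherever they lie.
- The linear law is guaranteed only for $x\ll1$. For the parameters of [1], $x=1$ corresponds to $\varepsilon\approx1.4\times10^{-3}$. This is consistent with the narrow linear regime seen there.
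- The correction $R$ may have either sign. In a network whose resistance lies in two mirror bottlenecks at $\pm q^*$, one finds $R=+\ln\cosh(xq^*)$ if they are in parallel and $R=-\ln\cosh(xq^*)$ if they are in series. The parallel case beats (1) without the new minima ("virtual states") proposed in [1]. We do not claim to know which mechanism operates in those data.

## 5. Conclusion

A repulsive field of any fixed strength relaxes the overlap of an Edwards-Anderson spin glass within a time that does not grow with the system. The ceiling is explicit and covers every sample and every starting configuration, including those too slow to study at zero field. Its leading term is exact in the worst case at low temperature, and frustration lowers it through the ground-state energy.

The results have three limitations. First, at $L=8$ the ceiling lies far above the measured times, so its content is its uniformity in $L$ and its dependence on $\varepsilon$. Second, Theorem 3 concerns the residence time $\theta$, whose slope need not equal that of the threshold time $\tau$. Third, Theorem 2 proves optimality over all samples, and says nothing about lower bounds for typical ones. Droplet scaling [14] suggests that typical spin-glass samples have an exponent smaller than $d-1$. We leave that question open.

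## Appendix A. Dissipation during a Metropolis sweep

We prove Lemma 1. Let $\mathcal S(\nu)=\sum_\sigma\nu\ln(\nu/\mu)$. For every $\nu$,

$$0\le\mathcal S(\nu)\le-\ln\min_\sigma\mu(\sigma)\le N[\ln2+2\beta(d+\varepsilon)] . \tag{A.1}$$

In continuous time, the inequality $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ gives $d\mathcal S/dt\le-2\sum_iD_i$, and the lemma follows. Sweeps need more care, because the distribution changes between the updates of different sites.

Let $P_j$ be the update of site $j$. Write $\nu'=\nu P_j$ and $g'=\sqrt{\nu'/\mu}$. Detailed balance gives $g'^2=P_j(g^2)$.

**One update dissipates.** We have

$$\mathcal S(\nu)-\mathcal S(\nu')=\sum_{\xi,\sigma}\mu(\xi)P_j(\xi,\sigma)\,g(\xi)^2\ln\frac{g(\xi)^2}{g'(\sigma)^2}\ge\sum_{\xi,\sigma}\mu(\xi)P_j(\xi,\sigma)\,[g(\xi)-g'(\sigma)]^2 .$$

The inequality holds because the relative entropy of two probability distributions dominates their squared Hellinger distance.

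In each pair $\{\sigma,\sigma^j\}$, one of the two flips has $\Delta E_\varepsilon=2\varepsilon$. Label the pair so that $c:=c_j(\sigma)\le e^{-2\beta\varepsilon}$. The two transitions that end at $\sigma$ contribute

$$\mu(\sigma)\big\{(1-c)[g(\sigma)-g'(\sigma)]^2+c\,[g(\sigma^j)-g'(\sigma)]^2\big\}\ge\mu(\sigma)\,c(1-c)\,[g(\sigma)-g(\sigma^j)]^2 .$$

Each pair appears twice in $D_j$, so

$$\mathcal S(\nu)-\mathcal S(\nu P_j)\ge\tfrac12(1-e^{-2\beta\varepsilon})\,D_j(\nu). \tag{A.2}$$

**A distant update does not increase $D_i$.** By detailed balance,

$$D_i(\nu)=\sum_\sigma\big(\sqrt{\alpha(\sigma)}-\sqrt{\tilde\alpha(\sigma)}\big)^2,\qquad\alpha=\nu c_i,\quad\tilde\alpha(\sigma)=\alpha(\sigma^i).$$

Suppose that $j$ is neither $i$ nor a neighbour of $i$. Then $c_i$ does not depend on $\sigma_j$, and $c_j$ does not depend on $\sigma_i$. The update therefore replaces $\alpha$ and $\tilde\alpha$ by $\alpha P_j$ and $\tilde\alpha P_j$. It preserves their total masses and, by the Cauchy-Schwarz inequality, does not decrease $\sum_\sigma\sqrt{\alpha\tilde\alpha}$. Hence $D_i(\nu P_j)\le D_i(\nu)$.

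**A nearby update changes $D_i$ by a controlled amount.** The function $y\mapsto(\sqrt x-\sqrt y)^2$ is convex, which gives $\|g-g'\|^2\le D_j(\nu)$. As a function of $g$, the quantity $\sqrt{D_i}$ is a seminorm bounded by $2\|\cdot\|$. Therefore

$$\sqrt{D_i(\nu P_j)}\le\sqrt{D_i(\nu)}+2\sqrt{D_j(\nu)} .$$

**A full sweep.** During sweep $s$, let $\delta_j$ be the value of $D_j$ just before site $j$ is updated. Following $D_i$ from just before the update of $i$ to the end of the sweep, we find

$$\sqrt{D_i(\nu_s)}\le3\sqrt{\delta_i}+2\sum_{j\text{ neighbour of }i}\sqrt{\delta_j} .$$

The coefficients add up to $4d+3$. The Cauchy-Schwarz inequality and (A.2) then give

$$\sum_iD_i(\nu_s)\le(4d+3)^2\sum_j\delta_j\le\frac{2(4d+3)^2}{1-e^{-2\beta\varepsilon}}\,[\mathcal S(\nu_{s-1})-\mathcal S(\nu_s)] .$$

Summing over $s$ and using (A.1) proves Lemma 1. ∎
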